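# Optimal regularity for gradient constraints beyond the obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $C^{1,1}$ regularity up to the boundary for variational inequalities with a convex gradient constraint $Du\in K$, allowing the operator and the load to depend on $(x,u,Du)$. Such problems are in general not equivalent to obstacle problems. In the plane the result holds for every convex body $K$ and every elliptic $C^{2,\alpha}$ Lagrangian. In higher dimensions it holds for $C^{2,1}$ Lagrangians when $\partial K$ has, in a uniform sense, at most one flat direction. For arbitrary $K$ it holds for translation-invariant operators under a one-sided condition on the load; this case contains Safdari's theorem for autonomous functionals. We also remove the transversality hypothesis from the interior theorem on convex domains, and show that it cannot be removed from the global theorem.

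## 1. Introduction

### 1.1 The problem

Let $n\ge2$. Let $K\subset\mathbb R^n$ be compact and convex with $0\in\operatorname{int}K$, and let $h(\xi)=\max_{p\in K}p\cdot\xi$. A Lipschitz function $v$ on $\mathbb R^n$ satisfies $Dv\in K$ a.e. if and only if
$$v(x)-v(y)\le h(x-y)\quad\text{for all }x,y.\tag{1}$$
Let $U$ be bounded and open, let $\varphi:\mathbb R^n\to\mathbb R$ satisfy (1), and put
$$\mathcal K=\{v:\mathbb R^n\to\mathbb R\ :\ v\text{ satisfies (1)},\ v=\varphi\text{ outside }U\}.$$
A function that satisfies (1) on $\overline U$ and equals $\varphi$ on $\partial U$ belongs to $\mathcal K$ after extension by $\varphi$.

We study solutions $u\in\mathcal K$ of
$$\int_U a(x,u,Du)\cdot D(v-u)\ \ge\ \int_U f(x,u,Du)(v-u)\qquad\text{for all }v\in\mathcal K.\tag{2}$$
Unless stated otherwise, $a\in C^{1,\alpha}_{\rm loc}$ and $f\in C^{\alpha}_{\rm loc}$ as functions of $(x,z,p)\in\mathbb R^n\times\mathbb R\times\mathbb R^n$, with $0<\alpha<1$. The symmetric part $A$ of $D_pa$ is assumed positive definite whenever $p\in K$. No growth conditions are imposed. Minimizers of $\int_U\mathcal L(x,v,Dv)$ over $\mathcal K$ solve (2) with $a=D_p\mathcal L$ and $f=-\mathcal L_z$.

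The global results use the transversality condition
$$D\varphi(y)\cdot e<h(e)\quad\text{for all }y\in\partial U\text{ and all unit vectors }e\text{ tangent to }\partial U\text{ at }y.\tag{T}$$
It holds automatically if $D\varphi\in\operatorname{int}K$ on $\partial U$.

### 1.2 Known results

When $K$ is a ball, $W^{2,s}$ regularity for $s<\infty$ goes back to Brezis–Stampacchia [BS] and, for quasilinear operators, Gerhardt [Ge]. For $C^2$ strictly convex constraints, Jensen [Je] proved $W^{2,s}$ regularity for linear operators, and Choe–Shim [ChS] proved Hölder continuity of $Du$ for quasilinear ones. Caffarelli–Rivière [CR] proved interior $C^{1,1}$ regularity for elastic–plastic torsion with constant load. Second derivatives can jump in that problem, so $C^{1,1}$ is optimal.

The strongest $C^{1,1}$ results for (2) that I know are those of Safdari [S1], whose $K^\circ$ is our $K$. He treats arbitrary $K$ and $\mathcal L=F(p)+g(z)$, where $F,g\in C^{2,\alpha}$ satisfy growth conditions, $F$ is uniformly convex and $g$ is convex. He proves:

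* $u\in C^{1,1}(\overline U)$ if $\partial U,\varphi\in C^{2,\alpha}$ and (T) holds [S1, Theorem 5];
* $u\in C^{1,1}_{\rm loc}(U)$ if $U$ is convex and $\varphi\in C^2$ is linear or satisfies a version of (T) [S1, Theorem 6].

These proofs rely on the equivalence [TV] of the problem with the double obstacle problem whose obstacles are
$$\rho^+(x)=\min_{y\in\partial U}[\varphi(y)+h(x-y)],\qquad \rho^-(x)=\max_{y\in\partial U}[\varphi(y)-h(y-x)].$$
Obstacle problems of this type are also studied in [ASW].

The equivalence fails for variable loads. For example, let $U$ and $K$ be unit balls, $\varphi=0$, $a=p$ and $f=f(|x|)$. Then $-u'(r)$ is the truncation to $[-1,1]$ of $m(r)=r^{1-n}\int_0^rf(t)t^{n-1}dt$. If $m>1$ somewhere and $|m(1)|<1$, the constraint is active, yet $u$ touches neither obstacle in $U$.

There is also a $C^{1,1}$ theory for equations of the form $\max\{-\Delta u-f,\,H(Du)\}=0$ and their fully nonlinear versions [Ev, Wi, IK, HM, S2]. For variable data this is a different problem from (2); see [RS, §2.3].

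### 1.3 New results

For a unit vector $\nu$, let $\kappa(\nu)$ be the largest $\kappa\in[0,1]$ for which there are $p\in K$ and an orthogonal projection $\Pi$ of rank $n-1$ such that
$$\tfrac\kappa2\,|\Pi(q-p)|^2\le\nu\cdot(p-q)\qquad\text{for all }q\in K.\tag{3}$$
Necessarily $p\cdot\nu=h(\nu)$, and (3) then holds with $p$ replaced by any other point of $K$ having this property. We call $K$ *uniformly convex* if (3) holds for every $\nu$ with $\Pi=I$ and a fixed $\kappa>0$.

The weaker condition $\inf\kappa>0$ allows one flat direction. It holds for $\ell^q$ balls with $1<q\le2$, and for the sum of a uniformly convex body and a segment. Neither condition requires $\partial K$ to be smooth.

Consider three alternative hypotheses.

* **(I)** $n=2$.
* **(II)** $\inf\kappa>0$, and $f$ and the first derivatives of $a$ are Lipschitz in $(x,z)$, uniformly on bounded sets.
* **(III)** $a=a(p)$, and there is $L\ge0$ such that, for all $x,z$, all $p\in K$, $t>0$ and $|\nu|=1$,
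$$f(x+t\nu,\,z+th(\nu),\,p)-f(x,z,p)\le L\,\kappa(\nu)\,t .$$

In (I) and (III) the body $K$ is arbitrary.

**Theorem A.** *Assume (I), (II) or (III). If $\partial U$ and $\varphi$ are $C^{2,\alpha}$ and (T) holds, then every solution of (2) belongs to $C^{1,1}(\overline U)$.*

**Theorem B.** *Assume (I), (II) or (III). Suppose that either (a) $U$ is convex and $\varphi\in C^2$, or (b) $K$ is uniformly convex. Then every solution of (2) belongs to $C^{1,1}_{\rm loc}(U)$.*

**Theorem C.** *Let $f$ be merely Borel and locally bounded. Assume one of the following: $n=2$; or $\inf\kappa>0$ and $a$ is as in (II); or $a=a(p)$. If $\partial U,\varphi\in C^2$ and (T) holds, then every solution of (2) is in $W^{2,s}(U)$ for all $s<\infty$. If instead (a) or (b) of Theorem B holds, it is in $W^{2,s}_{\rm loc}(U)$.*

Safdari's global theorem is contained in case (III) of Theorem A: take $a=DF$, $f=-g'(z)$ and $L=0$. Theorem B(a) contains his interior theorem and removes its transversality hypothesis. Section 8 shows that (T) cannot be removed from Theorem A.

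Case (I) covers every elliptic $C^{2,\alpha}$ Lagrangian $\mathcal L(x,z,p)$ in the plane, for example with polygonal constraints, and requires no convexity in $z$. Case (II) covers $C^{2,1}$ Lagrangians in every dimension. To my knowledge these results are new even for $\int\frac12|Dv|^2-f(x)v$ under the constraint $|Dv|\le1$. Case (III) also covers, for instance, the cylinder $K=\{p_1^2+p_2^2\le1,\ |p_3|\le1\}$ with any Lipschitz load $f(x_1,x_2)$.

I do not know whether $C^{1,1}$ regularity holds for all $K$ and all smooth loads when $n\ge3$. For a cube with $a=a(p)$ and a general load, only Theorem C is proved here.

### 1.4 Method

Let $\mu=\operatorname{div}a+f$. We show that almost every point where $\mu\ne0$ is paired, through equality in (1), either with a boundary point or with a point where $\mu$ has the opposite sign. Comparing the Hessians at the two points bounds both, however close the points are.

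Several ideas are borrowed. The pairs are the transport rays of Monge–Kantorovich theory [EG]. The matrix inequalities are of Ishii–Lions type [IL]. The auxiliary equation in Section 4 follows the invariance method of [BS]. Lemma 3(i) is a semiconcavity argument familiar from exit-time problems [CS]. Lemma 8 is a linear variant of results in [ALS, FS, IM1, IM2]; we prove it because our exceptional set is only measurable.

## 2. Preliminaries

For symmetric matrices write $X[\xi]=\xi\cdot X\xi$ and $A:X=\operatorname{tr}(AX)$, and let $|X|$ be the operator norm. If $\lambda I\le A\le\Lambda I$ and $Z\ge0$, then $\lambda|Z|\le A:Z$. Taking $Z=tI-X$ gives, for $t,b\ge0$,
$$X\le tI,\quad A:X\ge-b\quad\Longrightarrow\quad|X|\le C(n,\lambda,\Lambda)(t+b).\tag{4}$$

### Normalization

Fix a solution $u$ of (2) and an open ball $\mathcal B\supset\overline U$. We only use $(x,z)$ in a compact convex neighbourhood of the graph of $u$ over $\overline{\mathcal B}$. For these $(x,z)$ we may assume that
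$$A\ge\lambda I,\quad |D_pa|\le\Lambda\quad\text{for all }p\in\mathbb R^n,$$
and that $a$ is independent of $(x,z)$ for large $|p|$.

To arrange this, take a compact neighbourhood $K'$ of $K$ on which $A$ is uniformly positive. Take finitely many balls $\overline B_{r_i}(c_i)\supset K$ whose intersection lies in $\operatorname{int}K'$. Put $\Psi(p)=\sum_i\eta(|p-c_i|-r_i)$, where $\eta$ is smooth, $\eta=0$ on $(-\infty,0]$, $\eta''>0$ on $(0,\infty)$ and $\eta''=1$ on $[1,\infty)$. Then $\Psi$ is convex and vanishes on $K$, while $D^2\Psi$ is bounded, and uniformly positive outside $K'$. Replace $a$ by $\chi(p)a+cD\Psi(p)$, where $\chi\in C_c^\infty$ equals $1$ near $K'$ and $c$ is large. This changes neither (2) nor the hypotheses.

### The frozen problem

Put
$$\bar a(x,p)=a(x,u(x),p),\qquad\bar A(x,p)=A(x,u(x),p),\qquad\bar f(x)=f(x,u(x),Du(x)),$$
$$\bar b(x,p)=(\operatorname{div}_xa)(x,u(x),p)+a_z(x,u(x),p)\cdot Du(x).$$
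Fix $b_0$ with $\|\bar b\|_\infty+\|\bar f\|_\infty\le b_0$ for $x\in\mathcal B$. For locally Lipschitz $v\in W^{2,2}_{\rm loc}$,
$$\operatorname{div}\bar a(x,Dv)=\bar A(x,Dv):D^2v+\bar b(x,Dv).$$
The *frozen problem* is to find $w\in\mathcal K$ with
$$\int_U\bar a(x,Dw)\cdot D(v-w)\ge\int_U\bar f\,(v-w)\qquad\text{for all }v\in\mathcal K.\tag{5}$$
By strong monotonicity it has a unique solution, which for the original data is $u$.

We also use (5) with $K,U,\varphi$ replaced by approximations and with $a$ mollified in $(x,z)$. The function $u$ inside the coefficients, and $\bar f$, stay fixed. The constants $\lambda,\Lambda,b_0$ can be chosen uniformly under this mollification.

### Two classical facts

**(E)** If $\partial U,\varphi\in C^2$ and $g\in L^\infty$, the weak solution of $\operatorname{div}\bar a(x,Dv)=g$ with $v=\varphi$ on $\partial U$ lies in $W^{2,s}(U)$ for all $s<\infty$. Its norm is bounded in terms of $s$, $\|g\|_\infty$ and the data. The corresponding interior estimate holds for bounded weak solutions in any open set. The bounds are uniform under the mollification of $a$.

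Indeed, $v$ is bounded by the maximum principle, and $Dv$ satisfies a Hölder estimate by [Li, Theorem 1] or its interior version. Difference quotients give $v\in W^{2,2}_{\rm loc}$. The linear theory [GT, Theorems 9.5, 9.11, 9.13, 9.15 and Lemma 9.16] then applies to $\bar A(x,Dv):D^2v=g-\bar b$.

**(M)** (Bony's maximum principle [Bo, Ln].) Suppose $\Phi$ is $W^{2,s}$ near $z_0\in\mathbb R^m$, with $s>m$, and has a local maximum at $z_0$. Then for every $\varepsilon>0$ the set $\{z\in B_\varepsilon(z_0):D^2\Phi(z)\le\varepsilon I\}$ has positive measure.

## 3. Geometry and linear algebra

**Lemma 1.** *Suppose (3) holds with $\kappa>0$ and an orthogonal projection $\Pi$ of any rank. Then for $\ell>0$ and $\xi\in\operatorname{ran}\Pi$,*
$$h(\ell\nu+\xi)\le p\cdot(\ell\nu+\xi)+\frac{|\xi|^2}{2\kappa\ell},$$
*with equality at $\xi=0$.*

*Proof.* For $q\in K$,
$$(q-p)\cdot(\ell\nu+\xi)\le|\Pi(q-p)||\xi|-\tfrac{\kappa\ell}2|\Pi(q-p)|^2\le\frac{|\xi|^2}{2\kappa\ell}.\qquad∎$$

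**Lemma 2.** *There are uniformly convex bodies $K_j\subset2K$ with $K\subset\operatorname{int}K_j$ and $K_j\to K$ in Hausdorff distance. If $\inf\kappa>0$ for $K$, or if $K$ is uniformly convex, then the $K_j$ have the same property with a constant independent of $j$.*

*Proof.* Let $\gamma$ be the gauge of $K$, and let $K$ lie in the open ball $B_R(0)$. For $0<\varepsilon\le R^{-2}$ put
$$H(p)=\gamma(p)+\varepsilon|p|^2,\qquad K^\varepsilon=\{H\le1+\varepsilon R^2\}.$$
Then $K\subset\operatorname{int}K^\varepsilon$ and $K^\varepsilon\subset(1+\varepsilon R^2)K$.

Every outer normal at $p\in\partial K^\varepsilon$ is a positive multiple of some $\zeta=\xi+2\varepsilon p$ with $\xi\in\partial\gamma(p)$. Here $\xi\cdot p=\gamma(p)$, $\xi\cdot q\le\gamma(q)$ for all $q$, $|\xi|\ge1/R$ and $|\zeta|\le C$. For $q\in K^\varepsilon$,
$$E:=\zeta\cdot(p-q)=[H(p)-H(q)]+[\gamma(q)-\xi\cdot q]+\varepsilon|p-q|^2 .$$
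All three terms are nonnegative. Hence $K^\varepsilon$ is uniformly convex. Since $E$ is bounded, we also get
$$|\gamma(p)-\gamma(q)|\le E+C\varepsilon|p-q|\le C\sqrt E.$$

Write $p=\gamma(p)\hat p$ and $q=\gamma(q)\hat q$ with $\hat p,\hat q\in K$. The vector $\xi$ is an outer normal to $K$ at $\hat p$. Under either additional hypothesis, (3) gives
$$E\ge\gamma(q)\,\xi\cdot(\hat p-\hat q)\ge c\,\gamma(q)|\Pi(\hat p-\hat q)|^2,$$
with $\Pi$ independent of $q$. Since $p-q=(\gamma(p)-\gamma(q))\hat p+\gamma(q)(\hat p-\hat q)$, we obtain $|\Pi(p-q)|^2\le CE$ with $C$ independent of $\varepsilon$. Take $K_j=K^{\varepsilon_j}$ with $\varepsilon_j\to0$. ∎

Every $v\in\mathcal K$ satisfies $\rho^-\le v\le\rho^+$, with equality on $\partial U$. Call $S:U\to[0,\infty)$ a *barrier bound* if, near each $x\in U$, there are $C^2$ functions $\psi^+\ge\rho^+$ and $\psi^-\le\rho^-$ with
$$\psi^\pm(x)=\rho^\pm(x),\qquad|D^2\psi^\pm(x)|\le S(x).$$
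Let $d(x)=\operatorname{dist}(x,\partial U)$.

**Lemma 3.**

*(i) If $\partial U,\varphi\in C^2$ and (T) holds, there is a constant barrier bound. One constant works for all convex bodies between $K$ and $2K$.*

*(ii) If $U$ is convex and $\varphi\in C^2$, then $S=\max_{\partial U}|D^2\varphi|\,(1+\operatorname{diam}U/d)^2$ is a barrier bound.*

*(iii) If $K$ is uniformly convex with constant $\kappa$, then $S=1/(\kappa d)$ is a barrier bound.*

*Proof.* Replacing $(K,\varphi)$ by $(-K,-\varphi)$ preserves the hypotheses and turns $\rho^+$ into $-\rho^-$. So it suffices to treat $\rho^+$. Let $y\in\partial U$ realize $\rho^+(x)$, and write $x-y=\ell e$ with $|e|=1$ and $\ell\ge d(x)$. Part (iii) follows by applying Lemma 1 to $\varphi(y)+h(\cdot-y)$.

In case (i) let $\Sigma=\partial U$, and in case (ii) let $\Sigma$ be a supporting hyperplane of $U$ at $y$. Let $N$ be a unit normal to $\Sigma$ at $y$, and put $\theta=e\cdot N$. If $\theta\ne0$, the implicit function theorem gives a $C^2$ function $t$ near $x$ with $t(x)=\ell$ and $x'-t(x')e\in\Sigma$. Put
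$$\psi^+(x')=\varphi(x'-t(x')e)+t(x')h(e).$$
For $x'\in U$ and $y'\notin U$ we have $\rho^+(x')\le\varphi(y')+h(x'-y')$, as one sees by splitting $[y',x']$ at a point of $\partial U$. Thus $\psi^+\ge\rho^+$, with equality at $x$.

In case (ii), $|\theta|\ge d(x)/\operatorname{diam}U$, and $t$ is affine with $|Dt|=1/|\theta|$. This gives the stated bound.

In case (i), $|D^2\psi^+(x)|\le C|\theta|^{-3}$, so we need a lower bound for $|\theta|$. Take a curve $y_\sigma=y+\sigma(e-\theta N)+o(\sigma)$ in $\partial U$. For small $\sigma>0$, subadditivity gives
$$h(x-y_\sigma)\le(\ell-\sigma)h(e)+\sigma h(\theta N)+o(\sigma).$$
The minimality of $y$ therefore implies
$$h(e)-D\varphi(y)\cdot e\le h(\theta N)-D\varphi(y)\cdot\theta N\le|\theta|\operatorname{diam}K .$$
By (T) and compactness, there is $c>0$ such that
$$|e\cdot N(y)|+h(e)-D\varphi(y)\cdot e\ge c\qquad\text{for all }y\in\partial U,\ |e|=1.$$
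This inequality persists when $K$ is enlarged. Hence $|\theta|\ge c/(1+\operatorname{diam}K)$. ∎

**Lemma 4.** *Let $\Pi$ be the orthogonal projection onto a subspace $V$, let $k\ge0$, and let $X,Y$ be symmetric matrices with*
$$X[\xi]-Y[\eta]\le k|\xi-\eta|^2\qquad\text{whenever }\xi-\eta\in V.\tag{6}$$
*Then $Z:=Y-X\ge0$, and*
$$|\Pi X|,\ |\Pi Y|\le|Z|+\sqrt{k|Z|}.\tag{7}$$
*Suppose also that $\dim V=n-1$, $A_1:X\ge-b$ and $A_2:Y\le b$, where $b\ge0$ and $\lambda I\le A_i\le\Lambda I$. Then*
$$|X|+|Y|\le C(n,\lambda,\Lambda)\Big(b+\min\big\{k,\ |Z|+\sqrt{k|Z|}\big\}\Big).\tag{8}$$

*Proof.* Taking $\xi=\eta$ gives $Z\ge0$. Taking $\xi=e+\zeta$ and $\eta=e-\zeta$, with $e\in\mathbb R^n$ and $\zeta\in V$, gives
$$2\zeta\cdot(X+Y)e\le|Z||e|^2+(|Z|+4k)|\zeta|^2 .$$
Optimizing over the lengths of $e$ and $\zeta$ yields $|\Pi(X+Y)|^2\le|Z|(|Z|+4k)$. Since $2X=(X+Y)-Z$ and $2Y=(X+Y)+Z$, this proves (7).

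Now let $V=\tau^\perp$ with $|\tau|=1$. We claim that for each of the values $\delta=2k$ and $\delta=2(|Z|+\sqrt{k|Z|})$ there is $c\in\mathbb R$ with
$$X-\delta I\le c\,\tau\otimes\tau\le Y+\delta I.\tag{9}$$
For the second value take $c=X[\tau]$. Then $|X-c\,\tau\otimes\tau|\le2|\Pi X|\le\delta$, and $Y\ge X$. For the first value, (6) gives
$$X[\tau+\zeta]-2k|\zeta|^2\le Y[\tau+\zeta']+2k|\zeta'|^2\qquad\text{for all }\zeta,\zeta'\in V.$$
Choose $c$ between the supremum of the left side and the infimum of the right side. Then (9) follows by homogeneity and continuity.

From (9) we get $cA_1[\tau]\ge-b-n\Lambda\delta$ and $cA_2[\tau]\le b+n\Lambda\delta$. So $|c|\le C(b+\delta)$. Hence $X$ and $-Y$ are at most $C(b+\delta)I$, and (4) gives (8). ∎

## 4. Regularity of the approximating problems

The next result is used only qualitatively.

**Proposition 5.** *Suppose that $K$ is uniformly convex, $\partial U,\varphi\in C^2$, (T) holds, and $\bar A$ is Lipschitz in $x$ uniformly in $p$. Then the solution $w$ of (5) lies in $W^{2,s}(U)$ for all $s<\infty$.*

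*Proof.* **Step 1: an auxiliary equation.** Fix $M>b_0$. For $\varepsilon>0$, map $\tilde v\in C^1(\overline U)$ to the solution $v$ of
$$\operatorname{div}\bar a(x,Dv)=M\tanh\frac{\tilde v-w}{\varepsilon}+\bar b(x,D\tilde v),\qquad v=\varphi\text{ on }\partial U.$$
By (E), the image of this map is bounded in every $W^{2,s}(U)$, uniformly in $\varepsilon$. The map is continuous into $W^{1,2}$ by strong monotonicity, and hence into $C^1(\overline U)$ by compactness. Schauder's theorem gives a fixed point.

Letting $\varepsilon\to0$ along a subsequence, we obtain $v\in\bigcap_sW^{2,s}(U)$ with $v=\varphi$ on $\partial U$ and, almost everywhere,
$$\bar A(x,Dv):D^2v=M\sigma,\qquad|\sigma|\le1,\qquad\sigma=\operatorname{sgn}(v-w)\text{ on }\{v\ne w\}.\tag{10}$$
We show that $v=w$ when $M$ is large.

**Step 2: $\rho^-\le v\le\rho^+$.** Let $S$ be the constant of Lemma 3(i), and take $M>n\Lambda S$. Suppose $v-\rho^+$ has a positive maximum, at a point $x_0\in U$. Then $v-\psi^+$ has a local maximum at $x_0$, and $\sigma=1$ near $x_0$ because $w\le\rho^+$. Now (M) and (10) give $M\le n\Lambda S$, a contradiction. The lower bound is symmetric.

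**Step 3: $v\in\mathcal K$.** Suppose that $v(x)-v(y)-h(x-y)$ has a positive maximum over $\overline U\times\overline U$, attained at $(x_0,y_0)$. By Step 2 both points lie in $U$, and they are distinct. Write $x_0-y_0=\ell\nu$ with $\ell=|x_0-y_0|$. Take $p,\kappa$ from (3) with $\Pi=I$, and put $k=1/(\kappa\ell)$. By Lemma 1, the function
$$v(x)-v(y)-p\cdot(x-y)-\tfrac k2|x-y-\ell\nu|^2$$
also has a maximum at $(x_0,y_0)$. In particular $Dv(x_0)=Dv(y_0)=p$.

By (M) in $\mathbb R^{2n}$, there are points $(x_i,y_i)\to(x_0,y_0)$ such that (10) holds at $x_i$ and $y_i$, and
$$D^2v(x_i)[\xi]-D^2v(y_i)[\eta]\le k|\xi-\eta|^2+\tfrac1i(|\xi|^2+|\eta|^2)\qquad\text{for all }\xi,\eta.$$
These Hessians are bounded, by (4) and (10). Let $X,Y$ be subsequential limits. They satisfy (6) with $V=\mathbb R^n$. Put $A_1=\bar A(x_0,p)$, $A_2=\bar A(y_0,p)$ and $m=|X|+|Y|$.

Since $w$ satisfies (1), we have $(v-w)(x_0)>(v-w)(y_0)$. Thus $v>w$ near $x_0$, or $v<w$ near $y_0$. By (10),
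$$A_1:X=M\ge A_2:Y\qquad\text{or}\qquad A_2:Y=-M\le A_1:X .$$
In both cases $M\le n\Lambda m$. Since $X\le kI$ and $Y\ge-kI$, we also have $M\le n\Lambda k$, that is, $\ell\le C/M$. Moreover,
$$\lambda|Z|\le A_1:Z\le(A_1-A_2):Y\le C\ell m .$$
Now (7) gives $m\le C\ell m+C\sqrt m$. Dividing by $m$, we get $1\le C/M+C/\sqrt M$ with $C$ independent of $M$. This is false for large $M$. So $v\in\mathcal K$.

**Step 4.** Use $v$ in (5), and test $\operatorname{div}\bar a(x,Dv)=M\sigma+\bar b$ with $v-w$. This gives
$$0\le\int_U\big(\bar a(x,Dv)-\bar a(x,Dw)\big)\cdot D(v-w)\le-(M-b_0)\int_U|v-w| .$$
Hence $w=v$. ∎

## 5. The two-point estimate

In this section $w\in W^{2,s}_{\rm loc}(U)$, with $s>n$, solves (5). Put
$$\mu=\operatorname{div}\bar a(x,Dw)+\bar f=\bar A(x,Dw):D^2w+\bar b(x,Dw)+\bar f.\tag{11}$$
Call $(x,y)$ a *pair* if $w(x)-w(y)=h(x-y)$.

**Lemma 6.** *Let $\mathcal N\subset U$ be a null set. For a.e. $x\in\{\mu>0\}$ there is a pair $(x,y)$ with $y\in\partial U$ or $y\in\{\mu<0\}\setminus\mathcal N$. For a.e. $y\in\{\mu<0\}$ there is a pair $(x,y)$ with $x\in\partial U$ or $x\in\{\mu>0\}\setminus\mathcal N$.*

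*Proof.* Let $G\subset\{\mu<0\}\setminus\mathcal N$ be $\sigma$-compact and of full measure in $\{\mu<0\}$. Let $T$ be the set of $x\in\overline U$ for which $(x,y)$ is a pair for some $y\in G\cup\partial U$. It is $\sigma$-compact, hence measurable.

If the first assertion fails, there is a compact set $Q\subset\{\mu>0\}\setminus T$ of positive measure. Define
$$\delta(y)=\min_{x\in Q}\,[h(x-y)-w(x)+w(y)],\qquad y\in\overline U.$$
This function is continuous and nonnegative. It vanishes on $Q$ and is positive on $G\cup\partial U$. The function
$$v_t=w+(t-\delta)^+=\max\Big\{w,\ t+\max_{x\in Q}[w(x)-h(x-\cdot)]\Big\}$$
satisfies (1) on $\overline U$, since it is a maximum of functions that do. For small $t>0$, $v_t-w$ is supported in a fixed compact subset of $U$. So $v_t\in\mathcal K$, and (5) gives $\int\mu\,(t-\delta)^+\le0$.

Dividing by $t$ and letting $t\to0$ yields $\int_{\{\delta=0\}}\mu\le0$. But $\{\delta=0\}$ contains $Q$ and misses $G$, so this integral is at least $\int_Q\mu>0$. This is a contradiction.

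The second assertion follows by replacing $(w,\varphi,K,\mu)$ with $(-w,-\varphi,-K,-\mu)$. ∎

**Proposition 7.** *Let $S$ be a barrier bound.*

*(i) Assume one of the following: $n=2$; or $\inf\kappa\ge\kappa_0>0$ and $\bar A$ is $L_0$-Lipschitz in $x$; or $\bar A$ is independent of $x$. Then*
$$|\mu|\le C(1+S)\quad\text{a.e. in }U.$$
*The constant depends only on $n,\lambda,\Lambda,b_0$ and, in the second case, on $\kappa_0$ and $L_0$.*

*(ii) For the original data, so that $w=u$, each of (I), (II), (III) implies*
$$|D^2u|\le C(1+S)\quad\text{a.e. on }\{\mu\ne0\}.$$

*Proof.* Since $s>n$, the function $w$ is $C^1$, and at a.e. point it has a second-order Taylor expansion given by its weak Hessian. Choose a null set $\mathcal N$ outside which this expansion, the identity (11) and the bound $|\bar b|+|\bar f|\le b_0$ all hold. By Lemma 6 there are two kinds of pairs to consider.

**Pairs with a boundary point.** Suppose $x\notin\mathcal N$, $\mu(x)>0$ and $y\in\partial U$. Then $w(x)=\rho^+(x)$, so $\psi^+$ touches $w$ from above at $x$, and $D^2w(x)\le S(x)I$. Also $\bar A:D^2w(x)\ge-b_0$. By (4), $|D^2w(x)|\le C(1+S(x))$, which gives both conclusions at $x$. The case $\mu(y)<0$, $x\in\partial U$ is symmetric.

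**Interior pairs.** Suppose $x,y\in U\setminus\mathcal N$ and $\mu(x)>0>\mu(y)$. Write $x-y=\ell\nu$ with $\ell=|x-y|>0$, and put
$$X=D^2w(x),\qquad Y=D^2w(y),\qquad Z=Y-X,\qquad m=|X|+|Y|.$$
For all $\xi,\eta$ and $t$,
$$w(x+t\xi)-w(y+t\eta)\le h(\ell\nu+t(\xi-\eta)),\tag{12}$$
with equality at $t=0$. Taking $\xi=\eta$ shows that $Dw(x)=Dw(y)=:p$ and $Z\ge0$. With $A_1=\bar A(x,p)$ and $A_2=\bar A(y,p)$, the signs of $\mu$ give
$$A_1:X\ge-b_0,\qquad A_2:Y\le b_0.\tag{13}$$
Add (12) for $t$ and $-t$, subtract $2h(\ell\nu)$, divide by $t^2$ and let $t\to0$. This gives (6) in each of the following forms:

* with $V=\mathbb R\nu$ and $k=0$, because $h$ is linear on the ray through $\nu$;
* with a hyperplane $V$ and $k=1/(\kappa(\nu)\ell)$, by Lemma 1, provided $\kappa(\nu)>0$.

If $n=2$, the first form and (8) give $m\le Cb_0$. This proves (i) and (ii) in the plane.

In any dimension we claim that
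$$\kappa(\nu)\ge\kappa_0,\quad|A_1-A_2|\le L_1\ell,\quad A_2:Y-A_1:X\le L_1\ell\quad\Longrightarrow\quad m\le C,\tag{14}$$
where $C=C(n,\lambda,\Lambda,b_0,\kappa_0,L_1)$. Indeed, the hypotheses give
$$\lambda|Z|\le A_1:Z=(A_2:Y-A_1:X)+(A_1-A_2):Y\le C\ell(1+m).$$
Hence $k|Z|\le C(1+m)$, and (8) yields
$$m\le C\Big(1+\min\big\{\ell^{-1},\ \ell(1+m)+\sqrt{1+m}\big\}\Big).$$
If $C\ell\le\frac12$, the second entry of the minimum gives a bound for $m$. Otherwise the first entry does. This proves (14).

*Proof of (i).* If $A_1:X\le A_2:Y$, then (11) and (13) give $|\mu(x)|,|\mu(y)|\le2b_0$. This always happens when $\bar A$ is independent of $x$, because then $A_1=A_2$ and $Z\ge0$. In the remaining case we have $\kappa(\nu)\ge\kappa_0$ and $A_1:X>A_2:Y$, so (14) applies with $L_1=L_0$.

*Proof of (ii).* Put $F=f+\operatorname{div}_xa+a_z\cdot p$, a function of $(x,z,p)$. Since $\mu(x)>\mu(y)$,
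$$A_2:Y-A_1:X<F(x,u(x),p)-F(y,u(y),p).\tag{15}$$
Under (II) the right side is at most $C\ell$, and (14) applies.

Under (III) we have $A_1=A_2$, $F=f$ and $u(x)=u(y)+\ell h(\nu)$. So (15) gives $\lambda|Z|<L\kappa(\nu)\ell$. In particular $\kappa(\nu)>0$, and
$$|Z|\le L\operatorname{diam}U/\lambda,\qquad k|Z|\le L/\lambda.$$
Now (8) bounds $m$. ∎

The last step also shows that under (III) with $L=0$ there are no interior pairs of this kind.

## 6. Proof of Theorem C

Take $K_j$ from Lemma 2, and let $a_j$ be mollifications of $a$ in $(x,z)$ at scales tending to zero. Choose $U_j$, $\varphi_j$ and comparison functions $v_j$ as follows.

* In the global setting, let $U_j=U$, $\varphi_j=\varphi$ and $v_j=u$.
* In setting (a), let $U_j$ be smooth convex domains with $U\subset U_j\subset\mathcal B$ that converge to $U$ in Hausdorff distance. Let $\varphi_j=\varphi$ and $v_j=u$.
* In setting (b), note that $u$ solves (2) in every ball compactly contained in $U$, with datum $u$. So we may assume that $U$ is a ball and $\varphi=u$. Let $U_j=U$, and let $\varphi_j=v_j$ be mollifications of $u$.

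Let $w_j$ solve (5) for the data $(K_j,U_j,\varphi_j,\bar a_j,\bar f)$. Since $D\varphi_j\in K\subset\operatorname{int}K_j$, condition (T) holds for these data. Proposition 5 gives $w_j\in W^{2,s}(U_j)$ for all $s<\infty$.

By Lemmas 2 and 3 and Proposition 7(i), $\operatorname{div}\bar a_j(x,Dw_j)$ is bounded independently of $j$. This holds on all of $U$ in the global setting, and on each compact subset of $U$ otherwise. The $w_j$ are uniformly Lipschitz and uniformly bounded on $\mathcal B$. By (E) they are therefore bounded in $W^{2,s}(U)$, respectively in $W^{2,s}_{\rm loc}(U)$.

Along a subsequence, $w_j\to w\in\mathcal K$ uniformly and weakly in $W^{1,2}(\mathcal B)$. Each $v_j$ is admissible for the $j$-th problem, and $v_j\to u$ strongly in $W^{1,2}(\mathcal B)$. Monotonicity and (5) give
$$\lambda\int_{\mathcal B}|D(v_j-w_j)|^2\le\int_{\mathcal B}\big[\bar a_j(x,Dv_j)\cdot D(v_j-w_j)-\bar f(v_j-w_j)\big].$$
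The right side tends to $\int_U[\bar a(x,Du)\cdot D(u-w)-\bar f(u-w)]$, which is nonpositive by (2). Hence $w=u$, and $u$ inherits the $W^{2,s}$ bounds. ∎

## 7. Proof of Theorems A and B

**Lemma 8.** *Let $0<\beta<1$, $s\ge2n/\beta$, $0<r_0\le1$ and $M>0$. Suppose $w\in W^{2,s}(B_{r_0})$ satisfies*
$$|\Delta w|\le M\,\mathbf 1_{\{|D^2w|\le M\}}+M|x|^\beta(1+|D^2w|)\qquad\text{a.e.}\tag{16}$$
*If $0$ is a Lebesgue point of $D^2w$, then $|D^2w(0)|\le C(n,\beta,s,r_0,M,\|D^2w\|_{L^s})$.*

*Proof.* Let $\|\cdot\|_r$ be the $L^2$ norm on $B_r$ with respect to normalized measure. Let $P(r)$ be the mean of $D^2w$ on $B_r$, and put $\omega(r)=\|D^2w-P(r)\|_r$.

On $B_r$ write $w=w_1+w_2$, where $w_2$ is the Newtonian potential of $\mathbf 1_{B_r}\Delta w$. Then $\|D^2w_2\|_r\le C\|\Delta w\|_r$, and $w_1$ is harmonic. The interior gradient estimate for the harmonic matrix field $D^2w_1-P(r)$ gives, for $0<\vartheta\le\frac12$,
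$$\omega(\vartheta r)\le C_0\vartheta\,\omega(r)+C_0\vartheta^{-n/2}\|\Delta w\|_r,\qquad C_0=C_0(n).$$
Fix $\vartheta$ with $C_0\vartheta\le\frac14$.

By Hölder's inequality, the last term of (16) has $\|\cdot\|_r$ norm at most $Cr^{\beta/2}$. The first term on the right of (16) has norm at most $M$. If $|P(r)|\ge2M$, its norm is also at most $2M\omega(r)/|P(r)|$, because $|D^2w-P(r)|\ge|P(r)|/2$ wherever $|D^2w|\le M$.

Put $r_i=\vartheta^ir_0$, $P_i=P(r_i)$ and $\omega_i=\omega(r_i)$. For a sufficiently large constant $M_1>|P_0|$ we obtain
$$\omega_{i+1}\le\tfrac14\omega_i+C\quad\text{for all }i,\qquad\qquad\omega_{i+1}\le\tfrac12\omega_i+Cr_i^{\beta/2}\quad\text{if }|P_i|\ge M_1 .$$
The first inequality shows that the $\omega_i$ are bounded.

Given $k$, let $j\le k$ be the last index with $|P_j|<M_1$. The second inequality applies for $j<i\le k$, so $\sum_{i=j}^k\omega_i\le C$. Since $|P_{i+1}-P_i|\le\vartheta^{-n/2}\omega_i$, we get $|P_k|\le M_1+C$. Finally, $P_k\to D^2w(0)$. ∎

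*Proof of Theorem A.* By Theorem C, $u\in W^{2,s}(U)$ for all $s<\infty$, so $Du\in C^{1/2}(\overline U)$. With $F$ as in (15), the functions $A^*(x)=A(x,u,Du)$ and $F^*(x)=F(x,u,Du)$ lie in $C^\beta(\overline U)$ for $\beta=\alpha/2$. By Proposition 7(ii) and Lemma 3(i), there is a constant $M_0$ with
$$|A^*:D^2u+F^*|\le M_0\,\mathbf 1_{\{|D^2u|\le M_0\}}\qquad\text{a.e. in }U.\tag{17}$$

Let $x_0$ be a Lebesgue point of $D^2u$ in a fixed compact subset of $U$. After a linear change of variables, $A^*(x_0)=I$. Put $w=u+\frac12F^*(x_0)x_n^2$. Then
$$\Delta w=(A^*:D^2u+F^*)+(I-A^*):D^2u+F^*(x_0)-F^* .$$
So (16) holds in a ball centred at $x_0$, with radius and constants independent of $x_0$. Lemma 8 bounds $D^2u(x_0)$.

Near a boundary point, subtract $\varphi$ and flatten $\partial U$ by a $C^{2,\alpha}$ diffeomorphism. The new lower-order terms are $C^\beta$, and we absorb them into $F^*$. The transformed function, still called $u$, satisfies an inequality of the form (17) in a half-ball and vanishes on $\{x_n=0\}$.

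Let $x_0$ be a Lebesgue point of $D^2u$ in a smaller half-ball. Normalize $A^*(x_0)=I$ by a linear map that preserves $\{x_n>0\}$, and define $w$ as above. Since $w=0$ on $\{x_n=0\}$, its odd extension is in $W^{2,s}$. For this extension $|\Delta w|$ and $|D^2w|$ are even in $x_n$. The mirror image $x^*$ of a point $x$ with $x_n<0$ satisfies $|x^*-x_0|\le|x-x_0|$. Hence (16), centred at $x_0$, holds in a full ball of uniform radius, and Lemma 8 bounds $D^2u(x_0)$.

A finite covering gives $u\in W^{2,\infty}(U)=C^{1,1}(\overline U)$. ∎

*Proof of Theorem B.* Theorem C gives $u\in W^{2,s}_{\rm loc}(U)$ for all $s<\infty$. By Lemma 3(ii) or (iii) and Proposition 7(ii), inequality (17) holds on each compact subset of $U$. The interior part of the preceding proof applies. ∎

## 8. Transversality cannot be dropped

**Proposition 9.** *Let $U$ be the unit disc, $K=[-1,1]^2$, $a=p$ and $f=1$. Let $\varphi=\varphi(x_1)$ be smooth, with $|\varphi'|\le1$ and $\varphi=x_1-x_1^3/3$ for $|x_1|\le1$. Then the solution of (2) lies in $C^{1,1}_{\rm loc}(U)$ but not in $C^{1,1}(\overline U)$.*

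Here (T) fails only at the two points $\pm e_2$.

*Proof.* Interior regularity follows from Theorem B(a). Suppose that $u\in C^{1,1}(\overline U)$. Put $r=\sqrt{1-x_2^2}$. Applying (1) along horizontal chords gives
$$x_1-\tfrac13r^3\le u\le x_1+\tfrac13r^3 .$$
Together with the boundary condition, this forces $Du(e_2)=e_1$.

Hypothesis (III) holds with $L=0$. By Lemma 6 and the remark after Proposition 7, a.e. point where $\mu=\Delta u+1\ne0$ is paired with a boundary point. At such a point the direction $\nu$ of the pair satisfies
$$Du\cdot\nu=h(\nu)=|\nu_1|+|\nu_2|.$$
Near $e_2$ we have $0<\partial_1u\le1$ and $|\partial_2u|<1$, so $\nu=e_1$. Therefore $u=x_1\pm r^3/3$ at these points.

Hessians of $W^{2,s}$ functions agree a.e. on the set where the functions agree. But $\partial_{22}(r^3/3)=x_2^2/r-r$ tends to infinity at $e_2$, whereas $D^2u$ is bounded. Hence $\mu=0$ a.e. near $e_2$, that is, $\Delta u=-1$ there.

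With $\zeta=x_1+ix_2$, the harmonic function $u_0=\operatorname{Re}(\frac34\zeta-\frac1{12}\zeta^3)$ equals $\varphi$ on $\partial U$. It satisfies $|Du_0|=|\frac34-\frac14\zeta^2|\le1$ in $U$, so it is admissible, and $Du_0(e_2)=e_1$. Using $\max\{u,u_0\}$ in (2) gives $u\ge u_0$.

Thus $u-u_0$ is nonnegative, strictly superharmonic near $e_2$, and zero at $e_2$. Hopf's lemma gives $D(u-u_0)(e_2)\ne0$, a contradiction. ∎
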